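\documentclass[11pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{indentfirst}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\da}{\partial_{\alpha}}
\newcommand{\g}{\mathrm{g}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\av}[1]{\langle #1\rangle}
\newenvironment{pf}{\par Proof:}{\hfill q.e.d.\par\medskip}

\numberwithin{equation}{section}

\begin{document}

\title{Interface evolution: a short proof of local existence\\ for water waves in 2-D}
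\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short proof of the local existence theorem of C\'ordoba, C\'ordoba and Gancedo for 2-D water waves without surface tension, under the arc-chord and Rayleigh-Taylor conditions. Periodic and closed interfaces, with or without gravity, are treated together. We add viscosity to the undifferentiated equations in conformal variables, and we measure the solution by the tangent angle and the stretching rate of the interface. These two real functions satisfy exact equations whose coefficients need only be bounded as products of Sobolev functions. No cancellation in the pressure or in the transport velocity has to be found, and the Birkhoff-Rott integral does not enter the energy estimate.
\end{abstract}

\section{Introduction}

We consider an incompressible, inviscid and irrotational fluid of density one, subject to a gravity constant $\g\in\R$. It fills a plane region $\Omega^2(t)$, separated from a region $\Omega^1(t)$ of density zero by a curve $z(\al,t)$. We identify $\R^2$ with $\mathbb{C}$, so that $x^\bot=ix$ and $x\cdot y=\re(\bar xy)$. The curve is either periodic, $z(\al+2\pi,t)=z(\al,t)+2\pi$, or closed, $z(\al+2\pi,t)=z(\al,t)$, and the fluid lies on its right. Its rotation index $\nu$ distinguishes three cases: a periodic wave over infinite depth ($\nu=0$), a drop ($\nu=-1$), and a fluid surrounding a cavity ($\nu=1$). When $\nu=0$, Sobolev norms of a curve $z$ are those of $z-\al$.

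The velocity is generated by a vortex sheet of amplitude $\varpi$:
\begin{equation}\label{BS}
\bar v(x)=\frac1{2\pi i}\int_{-\pi}^{\pi}\frac{S'}{S}\big(x-z(\beta)\big)\,\varpi(\beta)\,d\beta,
\end{equation}
with $S(x)=x$ for a closed curve and $S(x)=\sin(x/2)$ for a periodic one. The principal value of $v$ at $x=z(\al)$ is the Birkhoff-Rott integral $BR=BR(z,\varpi)$. By Plemelj's formulas, $v$ extends continuously to the curve from each side, with limits
\begin{equation}\label{jump}
BR\pm\frac{\varpi}{2|z_\al|^2}\,z_\al .
\end{equation}
On the curve, $v$ will mean the limit from $\Omega^2$, which has the plus sign. The contour equations of C\'ordoba, C\'ordoba and Gancedo \cite{CCG} for water waves are
\begin{align}
z_t&=BR+c\,z_\al,\label{zt}\\
c&=\frac{\al+\pi}{2\pi}\int_{-\pi}^{\pi}\frac{z_\beta\cdot\partial_\beta BR}{|z_\beta|^2}\,d\beta
-\int_{-\pi}^{\al}\frac{z_\beta\cdot\partial_\beta BR}{|z_\beta|^2}\,d\beta,\label{c}\\
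\varpi_t&=-2\partial_tBR\cdot z_\al-\da\Big(\frac{\varpi^2}{4|z_\al|^2}\Big)+\da(c\varpi)
+2c\,\da BR\cdot z_\al-2\g\,\da z_2.\label{wt}
\end{align}
As throughout \cite{CCG}, the curve is parametrized with constant speed, $|z_\al|=L(t)$, and
\begin{equation}\label{phi}
\varphi=\frac{\varpi}{2L}-cL.
\end{equation}

The \emph{arc-chord condition} says that the interface has no self-contact: $|\beta|/|z(\al)-z(\al-\beta)|$ is bounded, for $0<|\beta|\le\pi$ if the curve is closed and for $\beta\neq0$ if it is periodic. It is an open condition in $C^1$. The pressure is zero in $\Omega^1$, and in $\Omega^2$ it is given by Bernoulli's law
\begin{equation}\label{bern}
p=-\chi-\tfrac12|v|^2-\g x_2 .
\end{equation}
Here $\chi$, the time derivative of the potential, is the bounded harmonic function for which $p$ vanishes on the curve. Thus $z$ and $\varpi$ determine the pressure at each instant. The \emph{Rayleigh-Taylor condition} is
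$$
\sigma=-\nabla p(z)\cdot z_\al^\bot>0 .
$$

Our purpose is to give a short proof of the main result of \cite{CCG}.

\begin{thm}\label{main}
Let $k\ge4$ be an integer. Let $z_0\in H^k$ be a closed or periodic curve of constant speed satisfying the arc-chord condition, and suppose that $\varpi_0\in H^{k-1}$, $\varphi_0\in H^{k-\frac12}$ and $\sigma_0>0$. Then on some interval $I=[0,t_0]$, $t_0>0$, the system (\ref{zt}--\ref{wt}) has a solution with initial value $(z_0,\varpi_0)$ such that
\begin{gather*}
z\in C(I;H^k)\cap C^1(I;H^{k-1}),\qquad \varpi\in C(I;H^{k-1})\cap C^1(I;H^{k-2}),\\
\varphi\in C(I;H^{k-\frac12}).
\end{gather*}
The constant speed, arc-chord and Rayleigh-Taylor conditions hold for all $t\in I$.
\end{thm}

\begin{rem}
In Theorem 1.1 of the arXiv version of \cite{CCG} the class of the solution is printed as $z\in C^1(I;H^k)$, $\varpi\in C^1(I;H^{k-1})$. This has to be read as above, because a time derivative costs one space derivative. Indeed, take $\g>0$, $z_0=\al$, and $\varpi_0$ small in $H^{k-\frac12}$ with $\varpi_0^2\notin H^k$. Then $c=0$ at $t=0$, $\varphi_0=\varpi_0/2$, and all the hypotheses hold. But at $t=0$ the equations give $z_t=\frac i2H\varpi_0\notin H^k$, where $H$ is the Hilbert transform, and $\varpi_t=-\varpi_0\da\varpi_0\notin H^{k-1}$. The exponents in Theorem \ref{main} are the ones that appear in the estimates of \cite{CCG}.
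\end{rem}

Local existence in Sobolev spaces goes back to Nalimov \cite{Na}, Yosihara \cite{Yo} and Craig \cite{Cr} for small data, and to Wu \cite{Wu} in general. See \cite{La,Li,CS,ABZ} for bottoms, vorticity and rough data. Two families of proofs are close to ours.

The first uses the Riemann map, as in \cite{Ov,DKSZ}. Wu \cite{Wu,Wu2} differentiates the equations in time, expresses the coefficients and the source term by commutators, solves the resulting quasilinear system, and proves that it is equivalent to the original one. Drops are treated in these variables in \cite{BMSW,Ag}. Hunter, Ifrim and Tataru \cite{HIT} gave the simplest proof known to us, which also reaches much lower regularity than Theorem \ref{main}. They solve a differentiated system projected on holomorphic functions, and control its coefficients and the errors of projection by commutator and multilinear estimates.

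The second family uses arclength. The function $\varphi$ is due to Beale, Hou and Lowengrub \cite{BHL}. Ambrose and Masmoudi \cite{AM} built an energy from $\varphi$ and the tangent angle (see also \cite{SS}), and \cite{CCG} follows this line. Here the Hilbert transform appears only up to remainders coming from $BR$, and much of the work goes into estimating them, together with $\varpi_t$, $\sigma$ and $\sigma_t$.

We use the coordinates of the first family and the unknowns of the second. If $Z$ is the Riemann map and $V$ the conjugate velocity, the stretching rate of the interface, which is essentially $\varphi_\al$, is the real part of the holomorphic function $V_\al Z_\al$ divided by $|Z_\al|^2$. This gives three exact identities (Proposition \ref{exact}), which contain no derivative of the Rayleigh-Taylor coefficient or of the transport velocity. Hence the obvious product bounds for these two functions suffice. The energy estimate then follows from Leibniz's rule and one elementary inequality for transport in $H^{1/2}$. The identities survive, with explicit harmless terms, when viscosity is added to the original equations. So there is one approximation, no projection, no smoothing of the data, and no auxiliary system whose equivalence has to be proved.

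This arrangement is what we believe to be new; its ingredients are not. The conformal equations are those of \cite{Ov,DKSZ,Wu}, and their holomorphic form \eqref{holo} is close to \cite{Dy,HIT}. The formula for the pressure gradient is Wu's. The product $V_\al Z_\al$ occurs as a variable in \cite{HIT}, and the velocity gradient on the interface is basic in \cite{KW}. Viscosity is used in \cite{CCG}, in the equation for $\varpi$. We obtain continuity in time by Friedrichs' argument \cite{Fr}, and we recover $\varpi$ by the classical Fredholm argument, as in \cite{BMO}. Beyond textbook facts on Sobolev spaces and Cauchy integrals, the only result we quote is Kellogg's theorem.

\section{The evolution equation in conformal variables}

Let $\av u$ be the mean of a $2\pi$-periodic function, $H$ the Fourier multiplier $-i\sign j$, and $\Lambda=H\da$. We put
$$
\|u\|_s^2=\sum_j(1+|j|)^{2s}|\hat u(j)|^2,\qquad \zeta=e^{-i\al}.
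$$
Let $\cH$ be the space of $L^2$ functions of the form $\sum_{j\ge0}u_j\zeta^j$. They extend holomorphically to the disc $|\zeta|<1$, and satisfy
\begin{equation}\label{conj}
\im u=\av{\im u}-H\re u,\qquad \re u=\av{\re u}+H\im u .
\end{equation}
For any complex function $u$, the real function $\Pi u=\re u-H\im u$ has the properties
\begin{equation}\label{Pi}
\Pi u-u\in\cH,\qquad \av{\Pi u-u}=-i\av{\im u}.
\end{equation}

Put $\cZ=\al+\cH$ if $\nu=0$, and $\cZ=\zeta^{-\nu}\cH$ if $\nu=\pm1$. We call a $C^1$ curve $Z\in\cZ$ \emph{admissible} if $\zeta^\nu Z_\al$ has no zeros in the closed disc. In that case
\begin{equation}\label{adm}
1/Z_\al\in\zeta^\nu\cH,\qquad \log Z_\al\in i\nu\al+\cH .
\end{equation}
If the curve is also simple, the argument principle shows that $Z$ extends to a conformal map onto the region on its right, one to one modulo periods. The point $\zeta=0$ corresponds to the origin if $\nu=-1$, and to infinity otherwise. We then call $Z$ a \emph{conformal parametrization}.

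Kellogg's theorem \cite[Theorem 3.5]{Po} states that a conformal map $\psi$ of the disc onto the interior of a regular $C^{1,\gamma}$ Jordan curve, $\gamma>0$, extends to a $C^1$ homeomorphism of the closures, with $\psi'\ne0$ everywhere. Let $z\in H^3$ satisfy the arc-chord condition; if it is closed, translate it so that it encloses the origin. For $\nu=-1,0,1$, apply the theorem to the curves $z$, $e^{-iz}$, $1/z$ respectively, with $\psi(0)=0$. Then
$$
Z=\psi(\zeta),\qquad Z=i\log\psi(\zeta),\qquad Z=1/\psi(\zeta)
$$
is a conformal parametrization, and $Z=z\circ h$ for an increasing $C^1$ diffeomorphism $h$ of the circle.

For admissible $Z$ and $V\in\cH$, both in $H^2$, we define two real functions
\begin{equation}\label{bA}
b=\Pi\big(\bar V/Z_\al\big),\qquad A=\Pi\big(i\bar VV_\al+\g Z_\al\big).
\end{equation}
The system that we shall solve, first for $0<\ep\le1$ and then for $\ep=0$, is
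\begin{equation}\label{sys}
\cD Z=\bar V,\qquad \cD V=i\g-\frac{iA}{Z_\al},\qquad\text{where}\quad \cD=\partial_t+b\,\da-\ep\da^2 .
\end{equation}
For $\ep=0$ it says that the interface moves with the fluid and that the pressure gradient is normal to it. The choice \eqref{bA} keeps the unknowns holomorphic. Indeed, the function $\im(i\bar VV_\al+\g Z_\al)=\da(\frac12|V|^2+\g\im Z)$ has mean zero, so \eqref{Pi} gives
\begin{equation}\label{FG}
F:=b-\bar V/Z_\al\in\cH,\qquad G:=-iA-\bar VV_\al+i\g Z_\al\in\zeta\cH,
\end{equation}
and \eqref{sys} is the same as
\begin{equation}\label{holo}
Z_t-\ep Z_{\al\al}=-FZ_\al,\qquad V_t-\ep V_{\al\al}=-FV_\al+G/Z_\al .
\end{equation}
The right-hand sides belong to $\zeta^{-\nu}\cH$ and to $\cH$. We shall work in the affine spaces
$$
\cX^s=(\cZ\cap H^s)\times(\cH\cap H^{s-\frac12}).
$$

\begin{prop}\label{dict}
Let $z\in H^3$ satisfy the arc-chord condition, let $Z=z\circ h$ be a conformal parametrization, and let $V=\bar v\circ Z$, where $v$ is given by \eqref{BS} with $\varpi\in H^2$. Then
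\begin{equation}\label{circ}
V\in\cH,\qquad VZ_\al\in\cH,\qquad \av{VZ_\al}=\tfrac{1+\nu}2\av\varpi .
\end{equation}
If $Z,V\in H^2$, then $A=h_\al\,(\sigma\circ h)$.
\end{prop}

\begin{pf}
Since $\bar v$ is holomorphic in $\Omega^2$, for \eqref{circ} we only have to let $\zeta\to0$. If $\nu=-1$, then $V$ is bounded and $Z_\al\to0$. If $\nu=0$, then $V\to\av\varpi/2$ and $Z_\al\to1$. If $\nu=1$, then $V\to0$, $VZ\to-i\av\varpi$ and $Z_\al/Z\to i$.

By \eqref{FG}, $G$ has a primitive in $\cH$, and $\re G=-\da(\frac12|V|^2+\g\im Z)$. So the real part of this primitive is $\chi\circ Z$ up to a constant, and $\overline{\nabla\chi}\circ Z=G/Z_\al$. Now \eqref{bern} gives, on the boundary,
$$
-\overline{\nabla p}\circ Z=\frac{G+\bar VV_\al}{Z_\al}-i\g=-\frac{iA}{Z_\al}.
$$
Hence $-\nabla p(Z)\cdot iZ_\al=A$.
\end{pf}

\section{The evolution equation in terms of the angle and the stretching rate}

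Let us write
$$
\ell=\log Z_\al,\qquad \theta=\im\ell,\qquad J=|Z_\al|^2,\qquad w=\frac{\bar V_\al}{Z_\al}=q+ir .
$$
Thus $\theta$ is the tangent angle, and $q$ and $r$ are the rates at which the fluid stretches and rotates the interface. The values of $\theta$, $q$ and $r$ at a point of the curve do not depend on the parametrization.

\begin{prop}\label{exact}
Let $(Z,V)$ be a solution of \eqref{sys} with values in $\cX^k$ and with $Z$ admissible. Assume that it is smooth if $\ep>0$, and that $Z_\al$, $V_\al$ are $C^1$ in $(\al,t)$ if $\ep=0$. Then
\begin{align}
\cD\theta&=r+\ep\im(\ell_\al^2),\label{eth}\\
\cD q&=-\frac AJ\,\theta_\al+r^2-q^2+2\ep\re(\ell_\al w_\al),\label{eq}\\
\da(Jr)&=\Lambda(Jq).\label{er}
\end{align}
\end{prop}

\begin{pf}
Differentiating \eqref{sys} in $\al$ we find
$$
\cD Z_\al=(w-b_\al)Z_\al,\qquad \cD\bar V_\al=\frac{i(A_\al-A\bar\ell_\al)}{\bar Z_\al}-b_\al\bar V_\al .
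$$
The first identity gives $\cD\ell=w-b_\al+\ep\ell_\al^2$, whose imaginary part is \eqref{eth}. In the second we put $\bar V_\al=wZ_\al$ and use the product rule
\begin{equation}\label{prod}
\cD(fu)=f\,\cD u+u\,\cD f-2\ep f_\al u_\al .
\end{equation}
The terms with $b_\al$ cancel, and we are left with
$$
\cD w=\frac{i(A_\al-A\bar\ell_\al)}{J}-w^2+2\ep\ell_\al w_\al .
$$
The real part of this equation is \eqref{eq}. Finally, $V_\al\in\zeta\cH$ and $Z_\al\in\zeta^{-\nu}\cH$, so that
\begin{equation}\label{quad}
J(q-ir)=V_\al Z_\al\in\cH,
\end{equation}
and \eqref{er} follows from \eqref{conj}.
\end{pf}

\section{Preliminary estimates}

\subsection{Estimates for products}

We shall use the following standard facts without comment. For $n\ge1$, multiplication is continuous from $H^n\times H^s$ to $H^s$ when $|s|\le n$. Composition on the left with a smooth function acts smoothly on $H^n$, with bounds on bounded sets of functions whose values stay in a compact subset of its domain. The same holds on $\T^2$ for $n\ge2$. Finally, let $n\geq1$ be an integer and $0\le s\le n$. Then $u\circ h\in H^s$ depends continuously on $u\in H^s$ and on the $C^n$ diffeomorphism $h$, by the chain rule, interpolation and the density of smooth functions.

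\begin{lemma}
For integers $n\ge2$ and $0\le s\le1$ we have
\begin{equation}\label{leib}
\|\da^n(fu)-f\da^nu\|_s\le C\|f\|_{n+s}\|u\|_{n-1+s},
\end{equation}
and for all $s,\gamma\ge0$ we have
\begin{equation}\label{comm}
\|[H,f]u\|_s\le C\|f\|_{s+\gamma}\|u\|_{1-\gamma}.
\end{equation}
\end{lemma}

\begin{pf}
In each product $\da^jf\,\da^{n-j}u$ with $1\le j\le n$, both factors are in $H^s$ and one of them is in $H^{s+1}$. This gives \eqref{leib}.

The $j$-th Fourier coefficient of $[H,f]u$ is $-i\sum_l(\sign j-\sign l)\hat f(j-l)\hat u(l)$. In the nonzero terms $|j|,|l|\le|j-l|$, so that $(1+|j|)^s\le(1+|j-l|)^{s+\gamma}(1+|l|)^{-\gamma}$. Since $\sum_l(1+|l|)^{-\gamma}|\hat u(l)|\le C\|u\|_{1-\gamma}$, Young's inequality gives \eqref{comm}.
\end{pf}

\subsection{Estimates for $Z$ and $V$}

The angle and the stretching rate control the top derivatives of the solution.

\begin{lemma}\label{coer}
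Let $Z$ be admissible and $V\in\cH$. Then $\|Z\|_k+\|V\|_{k-\frac12}$ is bounded in terms of
$$
\|Z\|_2+\|V\|_2+\|1/J\|_{L^\infty}+\|\da^{k-1}\theta\|_0+\|J\da^{k-2}q\|_{\frac12}.
$$
If these five functions depend continuously on $t$ in the norms shown, then $(Z,V)$ is continuous in $\cX^k$.
\end{lemma}

\begin{pf}
By \eqref{conj} and \eqref{adm},
\begin{equation}\label{ell}
\ell_\al=H\theta_\al+i\theta_\al,\qquad \av{\theta_\al}=\nu .
\end{equation}
Hence $\ell_\al$ is bounded in $H^{k-2}$, and $Z_\al^{\pm1}$, $J^{\pm1}$ are bounded in $H^{k-1}$. Since $q$ is bounded in $L^2$ and $\da^{k-2}q$ in $H^{\frac12}$, the product $Jq$ is bounded in $H^{k-\frac32}$. By \eqref{conj} and \eqref{quad}, so is
$$
V_\al=Z_\al^{-1}\big(Jq-iH(Jq)+i\av{\im(V_\al Z_\al)}\big).
$$
Each operation used here is continuous, which proves the last assertion.
\end{pf}

\section{The basic operator and the initial data}

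The vortex sheet is recovered from the velocity through the operator $T\varpi=2BR(z,\varpi)\cdot z_\al$. By \eqref{jump} and \eqref{circ},
\begin{equation}\label{IT}
(I+T)\varpi=2v\cdot z_\al,\qquad \av{(I+T)\varpi}=(1+\nu)\av\varpi .
\end{equation}
We need only qualitative information about it.

\begin{lemma}\label{oper}
Let $n\ge2$ be an integer and let $z\in H^{n+1}$ satisfy the arc-chord condition. Then $BR(z,\cdot)$ and $T$ are bounded operators on $H^n$ which depend smoothly on $z\in H^{n+1}$. Moreover, $I+T$ is an isomorphism of the space of real $H^n$ functions of mean zero.
\end{lemma}

\begin{pf}
Consider the function
$$
\Phi(\al,\beta)=\frac{S(z(\al)-z(\beta))}{\sin\frac{\al-\beta}2}.
$$
It changes at most by a sign when $2\pi$ is added to either variable. For $|\al-\beta|<2\pi$ it is a smooth function of $\al-\beta$ and of the divided difference $\int_0^1z_\al(\tau\al+(1-\tau)\beta)\,d\tau$, which belongs to $H^n_{loc}(\R^2)$ and is linear in $z$. By the arc-chord condition $\Phi$ has no zeros. Therefore $\log\Phi$ is the sum of a linear function, unchanged by small perturbations of $z$, and a function $\Gamma\in H^n(\T^2)$ which depends smoothly on $z$. Differentiating in $\beta$ we get, for a constant $\lambda$,
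$$
\frac{S'}{S}\big(z(\al)-z(\beta)\big)\,z_\beta(\beta)=\tfrac12\cot\tfrac{\al-\beta}2-\Gamma_\beta(\al,\beta)+\lambda .
$$
With $u=\varpi/z_\al$, an integration by parts gives
$$
\overline{BR}=\frac1{2i}Hu+Ku,\qquad Ku(\al)=\frac1{2\pi i}\int_{-\pi}^\pi\big(\Gamma(\al,\beta)u_\beta(\beta)+\lambda u(\beta)\big)d\beta,
$$
and $K$ maps $H^1$ to $H^n$ by the Cauchy-Schwarz inequality. This proves the first assertion. Since $H\varpi$ is real,
$$
T\varpi=\im\big(z_\al[H,1/z_\al]\varpi\big)+2\re(z_\al Ku).
$$
By \eqref{comm} with $s=n$ and $\gamma=0$, $T$ maps $H^1$ to $H^n$. So it is compact on $H^n$, and it remains to prove that $I+T$ is injective on functions of mean zero.

Let $\av\varpi=0$ and $(I+T)\varpi=0$. By \eqref{circ} and \eqref{IT}, $VZ_\al\in\cH$ has zero mean and zero real part. Hence $v=0$ in $\Omega^2$. By \eqref{jump}, the normal component of $v$ also vanishes from the side of $\Omega^1$. This region is again of one of our three types, once we reverse the orientation and, if $\nu=0$, rotate the plane by $\pi$. The same argument, with the imaginary part in place of the real part, gives $v=0$ in $\Omega^1$. Then $\varpi=0$ by \eqref{jump}.
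\end{pf}

Now let $(z_0,\varpi_0)$ be as in Theorem \ref{main}. We fix a conformal parametrization $Z_0=z_0\circ h_0$ and put $V_0=\bar v\circ Z_0$.

\begin{lemma}\label{data}
The pair $(Z_0,V_0)$ belongs to $\cX^k$, and its coefficient $A$ is positive.
\end{lemma}

\begin{pf}
We omit the subscript $0$. Write $z_\al=Le^{i\vartheta}$, so that $\vartheta_\al\in H^{k-2}$ and
$$
h_\al=|Z_\al|/L,\qquad \theta_\al=h_\al\,(\vartheta_\al\circ h).
$$
In particular $\theta_\al\in L^2$. If $\theta_\al\in H^{n-1}$, then \eqref{ell} gives $Z_\al,h_\al\in H^n$, so $h\in C^n$; if moreover $n\le k-2$, it follows that $\theta_\al\in H^n$. By induction, $Z\in H^k$ and $h\in C^{k-1}$.

By Lemma \ref{oper} and \eqref{jump}, $v\circ z\in H^{k-1}$, and so $V\in H^{k-1}$. From \eqref{jump}, \eqref{c} and \eqref{phi} we obtain
$$
q\circ h^{-1}=\frac{\da(v\circ z)\cdot z_\al}{L^2}=\frac{\da BR\cdot z_\al+\frac12\varpi_\al}{L^2}=\frac{\varphi_\al}L+\text{constant}.
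$$
Thus $q\in H^{k-\frac32}$, and Lemma \ref{coer} gives $V\in H^{k-\frac12}$. Finally $A>0$ by Proposition \ref{dict}.
\end{pf}

\section{A priori energy estimates}

We fix $\delta>0$ so small that, for all pairs in $\cX^k$ with
\begin{equation}\label{ball}
\|Z-Z_0\|_2+\|V-V_0\|_2\le\delta,
\end{equation}
the curve $Z$ is admissible and satisfies the arc-chord condition, and $J$ and $A$ are bounded below by a fixed positive constant. This is possible by the maximum principle and because $A\in H^1$ depends continuously on $Z,V\in H^2$. The energy is
\begin{equation}\label{E}
E=\|X\|_0^2+\|Y\|_{\frac12}^2,\qquad X=\sqrt{AJ}\;\da^{k-1}\theta,\qquad Y=J\,\da^{k-2}q .
\end{equation}

In this section $(Z,V)$ is a solution as in Proposition \ref{exact} which satisfies \eqref{ball} and
\begin{equation}\label{M}
\|Z\|_k+\|V\|_{k-\frac12}\le M .
\end{equation}
Constants $C$ depend on $M$, $k$, $\g$ and the data, but not on $t$ or on $\ep\in[0,1]$. We write $O_s$ for any function or distribution whose $H^s$ norm is at most $C$. Directly from the definitions,
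\begin{equation}\label{crude}
Z_\al^{\pm1},\ J^{\pm1},\ b=O_{k-1},\qquad A,\ w=O_{k-\frac32},\qquad \ell_\al=O_{k-2}.
\end{equation}

\begin{lemma}\label{symm}
With $a=\sqrt{A/J}$ we have
\begin{equation}\label{XY}
\cD X=a(1+\Lambda)Y+O_0+\ep O_{-1},\qquad \cD Y=-aX+O_{\frac12}+\ep O_{-\frac12}.
\end{equation}
\end{lemma}

\begin{pf}
We apply $\da^{k-1}$ to \eqref{eth} and use \eqref{leib} with $(n,s)=(k-1,0)$. We apply $\da^{k-2}$ to \eqref{eq} and use \eqref{leib} with $(n,s)=(k-2,\frac12)$. In view of \eqref{crude}, the results are
\begin{equation}\label{top}
\cD\da^{k-1}\theta=\da^{k-1}r+O_0+\ep O_{-1},\qquad
\cD\da^{k-2}q=-\frac AJ\da^{k-1}\theta+O_{\frac12}+\ep O_{-\frac12}.
\end{equation}
In the same way, \eqref{er} and \eqref{leib} with $(n,s)=(k-1,0)$ give
\begin{equation}\label{topr}
J\da^{k-1}r=H(J\da^{k-1}q)+O_0=(1+\Lambda)Y+O_0 .
\end{equation}

It remains to insert the weights. Let $\cL=\partial_t-\ep\da^2$, and consider the functions $f$ such that $f=O_2$ and $\cL f=O_1$. By \eqref{sys} and \eqref{crude}, $\cL Z=O_{k-1}$ and $\cL V=O_{k-\frac32}$. Since $k\ge4$, the class contains $Z_\al$, $V$ and $V_\al$. It is stable under $\Pi$, which commutes with $\cL$. It is also stable under smooth functions $\Psi$ of several real variables, because
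$$
\cL\Psi(f)=\Psi'(f)\cL f-\ep\Psi''(f)(f_\al,f_\al).
$$
Hence it contains $J$, $A$ and $\sqrt{AJ}$. For both weights $f=\sqrt{AJ}$ and $f=J$ we therefore have $f_\al=O_1$ and $\cD f=O_1$. Now \eqref{XY} follows from \eqref{prod}, \eqref{top} and \eqref{topr}.
\end{pf}

The next lemma uses only the form of the system \eqref{XY}.

\begin{lemma}\label{ener}
Let $X=O_0$ and $Y=O_{\frac12}$ be any real solutions of \eqref{XY}. Suppose that $(X,Y)$ takes values in $H^1\times H^{\frac32}$ and is locally Lipschitz in time in $L^2\times H^{\frac12}$. Then $E=\|X\|_0^2+\|Y\|_{\frac12}^2$ satisfies $E'\le C$ almost everywhere. If $\ep=0$, then $|E'|\le C$.
\end{lemma}

\begin{pf}
We multiply the equations by $X$ and by $(1+\Lambda)Y$, add them and take the mean. The two terms containing $a$ cancel. Since $H$ is antisymmetric, $-2\av{bY_\al\Lambda Y}=\av{Y_\al[H,b]Y_\al}$, and therefore
$$
E'+2\ep\big(\|X_\al\|_0^2+\|Y_\al\|_{\frac12}^2\big)=\av{b_\al(X^2+Y^2)}+\av{Y_\al[H,b]Y_\al}+\mathcal R,
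$$
where $|\mathcal R|\le C+C\ep(\|X_\al\|_0+\|Y_\al\|_{\frac12})$. The first term on the right is bounded. By \eqref{comm} with $s=\frac12$ and $\gamma=\frac32$, the second is at most $C\|b\|_2\|Y_\al\|_{-\frac12}^2\le C$ in absolute value. The part of $\mathcal R$ which contains $\ep$ is absorbed by the left-hand side, up to a constant.
\end{pf}

\section{Local existence}

\subsection{The limit of vanishing viscosity}

\begin{prop}\label{exist}
On some interval $I=[0,t_0]$, the system \eqref{sys} with $\ep=0$ has a solution $(Z,V)\in C(I;\cX^k)\cap C^1(I;\cX^{k-1})$ which starts at $(Z_0,V_0)$ and satisfies \eqref{ball}.
\end{prop}

\begin{pf}
For $\ep>0$, \eqref{holo} is a semilinear heat equation. For every real $s\ge k$, its right-hand side maps the pairs of $\cX^s$ satisfying \eqref{ball} into the vector space underlying $\cX^{s-1}$, and it is Lipschitz on bounded sets. The semigroup $e^{\ep t\da^2}$ preserves these spaces and gains $\gamma$ derivatives with norm at most $C_\ep t^{-\gamma/2}$ for $t\le1$. Taking $\gamma=1$, Duhamel's formula and the contraction principle give a solution with initial value $(Z_0,V_0)$ which is continuous in $\cX^k$. It can be continued as long as it remains bounded and \eqref{ball} holds with $\delta/2$. Taking $\gamma=\frac32$ repeatedly, we see that it is smooth for $t>0$.

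The number $E(0)$ does not depend on $\ep$. By Lemma \ref{coer} there is an $M$, depending only on the data, such that \eqref{ball} and $E\le E(0)+1$ together imply \eqref{M}. While these two conditions hold, Lemmas \ref{symm} and \ref{ener} apply, and $Z_t,V_t=O_1$. Using $\|u\|_2^2\le\|u\|_1\|u\|_3$ we obtain
$$
E(t)\le E(0)+Ct,\qquad \|Z-Z_0\|_2+\|V-V_0\|_2\le C\sqrt t .
$$
Choose $t_0$ with $Ct_0<1$ and $C\sqrt{t_0}<\delta/2$. By continuity, for every $\ep\in(0,1]$ the solution exists on $I$ and satisfies \eqref{ball} and \eqref{M} there.

By the Arzel\`a-Ascoli theorem and interpolation, along some sequence $\ep\to0$ the solutions converge in $C(I;\cX^s)$ for all $s<k$. The limit satisfies \eqref{ball} and \eqref{M}, and it solves \eqref{sys} with $\ep=0$. By the equations, $Z_\al$ and $V_\al$ are $C^1$ in $(\al,t)$. So Lemma \ref{symm} applies to the limit, in the sense of distributions. In particular $(X,Y)$ is Lipschitz in time in $H^{-1}\times H^{-\frac12}$, and hence weakly continuous in $L^2\times H^{\frac12}$.

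To prove strong continuity, let $R_\eta=(1+\eta\da)^{-1}$ with $0<\eta\le1$. The operators $R_\eta:H^s\to H^s$ and $\eta R_\eta:H^{s-1}\to H^s$ are bounded uniformly in $\eta$, and
$$
[R_\eta,f]=-\eta R_\eta\,f_\al\,R_\eta .
$$
Since $a_\al,b_\al=O_1$, the commutators $[R_\eta,a]$ and $[R_\eta,b]$ are uniformly bounded from $H^{s-1}$ to $H^s$ for $s=0,\frac12$. Therefore $(R_\eta X,R_\eta Y)$ also solves \eqref{XY} with $\ep=0$, with constants independent of $\eta$. By Lemma \ref{ener} its energy is Lipschitz in time, uniformly in $\eta$. Letting $\eta\to0$, we find that $E$ is continuous. Together with weak continuity, this makes $(X,Y)$ continuous in $L^2\times H^{\frac12}$. Lemma \ref{coer} gives $(Z,V)\in C(I;\cX^k)$, and \eqref{holo} gives $(Z,V)\in C^1(I;\cX^{k-1})$.
\end{pf}

\subsection{The return to the contour equations}

To finish the proof of Theorem \ref{main} we rewrite this solution in the variables $(z,\varpi)$. From now on $\cD=\partial_t+b\da$.

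\medskip
\emph{The curve.} Define
$$
L(t)=\av{|Z_\al|},\qquad h(\al,t)=h_0(0)+\frac1{L(t)}\int_0^\al|Z_\beta(\beta,t)|\,d\beta,
$$
and put $z=Z\circ h^{-1}$, $u=\bar V\circ h^{-1}$ and $\varphi=L\,(\cD h)\circ h^{-1}$. Then $|z_\al|=L$, $h(\cdot,0)=h_0$ and $z(\cdot,0)=z_0$. The diffeomorphisms $h$ and $h^{-1}$ are continuous in time with values in $C^{k-1}$. So $u$ and $z_\al=L\,(Z_\al/|Z_\al|)\circ h^{-1}$ belong to $C(I;H^{k-1})$, and they are $C^1$ in $(\al,t)$. By the chain rule, \eqref{sys} becomes
\begin{equation}\label{arc}
z_t+\frac\varphi Lz_\al=u,\qquad u_t+\frac\varphi Lu_\al=-i\g+\Big(\frac AJ\,iZ_\al\Big)\circ h^{-1}.
\end{equation}
We differentiate the first equation in $\al$ and take its tangential component:
$$
\varphi_\al=L\,(q\circ h^{-1})-L' .
$$
Hence $\varphi\in C(I;H^{k-\frac12})$. Then \eqref{arc} gives $z\in C^1(I;H^{k-1})$ and $u\in C^1(I;H^{k-2})$.

\medskip
\emph{The amplitude.} We claim that, for all $t\in I$,
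\begin{equation}\label{cons}
VZ_\al\in\cH,\qquad \av{VZ_\al}=\tfrac{1+\nu}2\av{\varpi_0}.
\end{equation}
This holds at $t=0$ by \eqref{circ}. The first property is automatic if $\nu\le0$. If $\nu=1$ it says that $V\in\zeta\cH$, which persists because $V_t\in\zeta\cH$ by \eqref{holo}. The second property persists because $(VZ_\al)_t=G-(FVZ_\al)_\al$ has mean zero.

By \eqref{cons} we have $\av{2u\cdot z_\al}=(1+\nu)\av{\varpi_0}$. Let $T$ be the operator associated with $z(\cdot,t)$. In view of \eqref{IT}, Lemma \ref{oper} allows us to define
$$
\varpi=\varpi_0+(I+T)^{-1}\big(2u\cdot z_\al-(I+T)\varpi_0\big).
$$
This is the only solution of $(I+T)\varpi=2u\cdot z_\al$ with mean $\av{\varpi_0}$, and it equals $\varpi_0$ at $t=0$. The same lemma, with $n=k-1$ and with $n=k-2$, gives $\varpi\in C(I;H^{k-1})\cap C^1(I;H^{k-2})$.

Let $v$ be the field \eqref{BS} generated by $(z,\varpi)$. By \eqref{circ}, \eqref{IT} and \eqref{cons}, the functions $(\bar v\circ Z)Z_\al$ and $VZ_\al$ belong to $\cH$ and have the same mean and the same real part. So they are equal, that is,
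$$
u=BR+\mu z_\al,\qquad \mu=\frac{\varpi}{2L^2}.
$$
The first equation in \eqref{arc} is now \eqref{zt} with $c=\mu-\varphi/L$, and this relation is \eqref{phi}.

\medskip
\emph{The tangential velocity.} Differentiating \eqref{zt} in $\al$ and using $|z_\al|=L$, we obtain
\begin{equation}\label{LL}
LL'=\da BR\cdot z_\al+L^2c_\al .
\end{equation}
Since $c$ is periodic, this gives \eqref{c} provided that $c(-\pi,t)=0$. To arrange that, we replace $h$ by $h-s(t)$, where $s\in C^1(I)$ solves the ordinary differential equation
$$
s'=-c(-\pi+s,t),\qquad s(0)=0,
$$
whose right-hand side is continuous, bounded and Lipschitz in $s$. Then $z$, $u$ and $\varpi$ are translated in $\al$ by $s(t)$, and $c$ becomes $c(\al+s,t)+s'$, which vanishes at $\al=-\pi$. Everything proved above remains valid.

\medskip
\emph{The equation for $\varpi$.} The last term in \eqref{arc} is normal to the curve. Taking the tangential component of that equation, and then using \eqref{LL}, we find
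\begin{align*}
-2\g\,\da z_2&=2\big(u_t+(\mu-c)u_\al\big)\cdot z_\al\\
&=2\partial_tBR\cdot z_\al+\varpi_t-2\mu LL'+(\mu-c)\big(2\da BR\cdot z_\al+\varpi_\al\big)\\
&=2\partial_tBR\cdot z_\al+\varpi_t+\mu\varpi_\al-\da(c\varpi)-2c\,\da BR\cdot z_\al .
\end{align*}
Since $\mu\varpi_\al=\da\big(\varpi^2/(4L^2)\big)$, this is \eqref{wt}.

Finally, by the choice of $\delta$, the arc-chord condition holds and $A>0$ on $I$. Proposition \ref{dict} then gives $\sigma>0$, and Theorem \ref{main} is proved.\hfill q.e.d.

\begin{thebibliography}{99}

\bibitem{Ag} S. Agrawal. Uniform in gravity estimates for 2D water waves. arXiv:2301.04599.

\bibitem{ABZ} T. Alazard, N. Burq and C. Zuily. On the Cauchy problem for gravity water waves. \emph{Invent. Math.} 198, 71--163, 2014.

\bibitem{AM} D. Ambrose and N. Masmoudi. The zero surface tension limit of two-dimensional water waves. \emph{Comm. Pure Appl. Math.} 58, 1287--1315, 2005.

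\bibitem{BMO} G. Baker, D. Meiron and S. Orszag. Generalized vortex methods for free-surface flow problems. \emph{J. Fluid Mech.} 123, 477--501, 1982.

\bibitem{BHL} J.T. Beale, T. Hou and J. Lowengrub. Growth rates for the linearized motion of fluid interfaces away from equilibrium. \emph{Comm. Pure Appl. Math.} 46, 1269--1301, 1993.

\bibitem{BMSW} L. Bieri, S. Miao, S. Shahshahani and S. Wu. On the motion of a self-gravitating incompressible fluid with free boundary. arXiv:1511.00759.

\bibitem{CCG} A. C\'ordoba, D. C\'ordoba and F. Gancedo. Interface evolution: water waves in 2-D. \emph{Adv. Math.} 223, 120--173, 2010. arXiv:0810.5340.

\bibitem{CS} D. Coutand and S. Shkoller. Well-posedness of the free-surface incompressible Euler equations with or without surface tension. \emph{J. Amer. Math. Soc.} 20, 829--930, 2007.

\bibitem{Cr} W. Craig. An existence theory for water waves and the Boussinesq and Korteweg-de Vries scaling limits. \emph{Comm. Partial Differential Equations} 10, 787--1003, 1985.

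\bibitem{Dy} A.I. Dyachenko. On the dynamics of an ideal fluid with a free surface. \emph{Dokl. Math.} 63, 115--117, 2001.

\bibitem{DKSZ} A.I. Dyachenko, E.A. Kuznetsov, M.D. Spector and V.E. Zakharov. Analytical description of the free surface dynamics of an ideal fluid (canonical formalism and conformal mapping). \emph{Phys. Lett. A} 221, 73--79, 1996.

\bibitem{Fr} K.O. Friedrichs. The identity of weak and strong extensions of differential operators. \emph{Trans. Amer. Math. Soc.} 55, 132--151, 1944.

\bibitem{HIT} J. Hunter, M. Ifrim and D. Tataru. Two dimensional water waves in holomorphic coordinates. \emph{Comm. Math. Phys.} 346, 483--552, 2016. arXiv:1401.1252.

\bibitem{KW} R. Kinsey and S. Wu. A priori estimates for two-dimensional water waves with angled crests. \emph{Camb. J. Math.} 6, 93--181, 2018.

\bibitem{La} D. Lannes. Well-posedness of the water-waves equations. \emph{J. Amer. Math. Soc.} 18, 605--654, 2005.

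\bibitem{Li} H. Lindblad. Well-posedness for the motion of an incompressible liquid with free surface boundary. \emph{Ann. of Math.} 162, 109--194, 2005.

\bibitem{Na} V.I. Nalimov. The Cauchy-Poisson problem (in Russian). \emph{Dinamika Splo\v{s}n. Sredy} 18, 104--210, 1974.

\bibitem{Ov} L.V. Ovsjannikov. To the shallow water theory foundation. \emph{Arch. Mech.} 26, 407--422, 1974.

\bibitem{Po} Ch. Pommerenke. \emph{Boundary Behaviour of Conformal Maps.} Springer, Berlin, 1992.

\bibitem{SS} S. Shao and H.-W. Shih. A remark on the two dimensional water wave problem with surface tension. arXiv:1712.00090.

\bibitem{Wu} S. Wu. Well-posedness in Sobolev spaces of the full water wave problem in 2-D. \emph{Invent. Math.} 130, 39--72, 1997.

\bibitem{Wu2} S. Wu. Wellposedness and singularities of the water wave equations. arXiv:1503.00549.

\bibitem{Yo} H. Yosihara. Gravity waves on the free surface of an incompressible perfect fluid of finite depth. \emph{Publ. RIMS Kyoto Univ.} 18, 49--96, 1982.

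\end{thebibliography}

\end{document}
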